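\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bfA}{{\bf A}}
\newcommand{\bfB}{{\bf B}}
\newcommand{\bfW}{{\bf W}}
\newcommand{\bfZ}{{\bf Z}}
\newcommand{\bn}{{\bf n}}
\newcommand{\1}{{\bf 1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lk}{\mathsf e}
\newcommand{\cW}{\mathcal W}
\newcommand{\cN}{\mathcal N}
\newcommand{\hP}{\widehat\Pi}
\newcommand{\dd}{\,\mathrm d}

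\begin{document}

\title[Triangular stochastic recurrence equations in any dimension]
{Exact tails for triangular stochastic recurrence equations in any dimension\\ -- with application to GARCH$(1,1)$ processes --}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the tails of the stationary solution of $\bfW_t=\bfA_t\bfW_{t-1}+\bfB_t$ for non-negative triangular $d\times d$ matrices whose diagonal entries may share the same Kesten index. Under Kesten--Goldie conditions every coordinate is regularly varying, as conjectured by Matsui and \'Swi\k{a}tkowski. For a positive diagonal and tail index $\alpha\ge1$ the tail is asymptotic to $Cx^{-\alpha}(\log x)^\beta$, where $\beta$ solves a longest path problem. For $\alpha<1$ this form, suggested by Damek and Zienkiewicz, fails in general. Under an additional moment and non-arithmeticity condition, the correct factor is an explicit product of powers of up to $\lceil d/2\rceil$ iterated logarithms. We also prove non-standard regular variation of the whole vector and apply the results to GARCH$(1,1)$ processes.
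\end{abstract}
\maketitle

\section{Introduction}

Let $(\bfA_t,\bfB_t)_{t\in\Z}$ be an i.i.d.\ sequence of $d\times d$ matrices and vectors in $\R^d$, with generic element $(\bfA,\bfB)$. The subject of this paper is the stationary solution $\bfW=(W_1,\dots,W_d)$ of the stochastic recurrence equation (SRE)
\begin{equation}\label{sre}
\bfW_t=\bfA_t\bfW_{t-1}+\bfB_t,\qquad t\in\Z .
\end{equation}
For $d=1$, Kesten \cite{K} and Goldie \cite{G} showed that the tail is asymptotic to $Cx^{-\alpha}$, where $\E|A|^\alpha=1$. In higher dimensions a single power governs all coordinates if the matrices act irreducibly in a suitable sense or are similarities; see \cite{K,BDGHU} and the book \cite{BDM}.

Triangular matrices behave differently. Suppose that $\E A_{jj}^{\alpha_j}=1$. Damek, Matsui and \'Swi\k{a}tkowski \cite{DMS} proved that $\P(W_1>x)\sim Cx^{-\min(\alpha_1,\alpha_2)}$ for $d=2$, positive coefficients and $\alpha_1\ne\alpha_2$. Matsui and \'Swi\k{a}tkowski \cite{MS} extended this to non-negative coefficients in any dimension, with pairwise distinct $\alpha_1,\dots,\alpha_d$. Equal indices produce logarithms. For $d=2$ this was discovered by Damek and Zienkiewicz \cite{DZ} in the case $A_{11}=A_{22}$. Damek and Matsui \cite{DM} then treated the general bivariate equation with signed entries, assuming moments of order higher than $\alpha$ when the indices agree. For non-negative coefficients the extra factor is $(\log x)^\alpha$ if $A_{11}=A_{22}$ a.s., and $\log x$ otherwise.

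For $d\ge3$ and coinciding indices, the best result known to us is the estimate $cx^{-\alpha}\le\P(W_i>x)\le Cx^{-\alpha}(\log x)^{\beta}$ recorded in the introduction of \cite{DM}. It was conjectured in \cite[Section 1.2]{MS} and \cite[Section 1]{DZ} that $x^\alpha\P(W_i>x)$ is slowly varying. The first paper asks for the slowly varying function, and the second suggests that it is a power of $\log x$. We prove the following for non-negative coefficients.
\begin{itemize}
\item The slow variation conjecture holds in every dimension under the usual Kesten--Goldie conditions (Theorem \ref{thm:rv}).
\item If the diagonal is positive and $\alpha\ge1$, then $\P(W_i>x)\sim Cx^{-\alpha}(\log x)^\beta$ with an explicit $\beta$, under the same moment conditions (Theorem \ref{thm:main}).
\item If $\alpha<1$, a power of $\log x$ is not enough. Already for $d=3$ the tail may be $Cx^{-1/2}(\log x\,\log\log x)^{1/2}$. Theorem \ref{thm:main} gives the general answer, a product of powers of iterated logarithms. An additional condition is used only when two of the relevant diagonal entries are equal almost surely.
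\item The vector $\bfW$ is regularly varying after each coordinate is given its own scale (Theorem \ref{thm:joint}). This problem was left open in \cite{DMS,DM}, even for $d=2$. Diagonal matrices were treated in \cite{MW,D}.
\end{itemize}
Coinciding indices are natural in applications: in an integrated GARCH model all of them equal $1$. In that case we also compute the constant, see Section \ref{sec:garch}.

The mechanism is as follows. A value of size $x$ is produced during several consecutive time intervals with lengths of order $\log x$. In each of them the coefficients follow a law tilted by some $A_{jj}^\alpha$. Every change of the tilt contributes a factor $\log x$. Within one interval, two equal diagonal entries are coupled by a sum of about $\log x$ variables, which themselves solve a smaller triangular SRE under the tilted law. If $\alpha<1$, these variables may have infinite mean, and the original problem reappears one logarithm lower.

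Several tools are borrowed. The change of measure is that of \cite{DZ,DM}, and the telescoping of powers comes from \cite{G}. The Choquet--Deny argument for tail measures is in the spirit of \cite{BDGHU}. Asymptotic independence for different diagonal entries was found in \cite{MW,D}. Lemma \ref{lem:sums} follows the block method of \cite{DH,BJMW}, and stable laws governed by a Cram\'er root go back to \cite{KKS}. We do not treat signed coefficients, for which the problem remains open when $d\ge3$.

\section{Triangular stochastic recurrence equations}

\subsection{The model}
Throughout, $\bfA$ is upper triangular, all entries of $\bfA$ and $\bfB$ are non-negative, and $\P(B_j>0)>0$ for every $j$. Write $j\to k$ if $j<k$ and $\P(A_{jk}>0)>0$. A \emph{path from $i$} is a sequence $i=i_1\to\dots\to i_k$ with $k\ge1$. Let $I(i)$ be the set of vertices on such paths. The coordinates in $I(i)$ form a closed subsystem of \eqref{sre}.

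\medskip\noindent
{\bf Condition K$(i)$.} There is $\alpha=\alpha(i)>0$ such that
\[
\max_{j\in I(i)}\E A_{jj}^\alpha=1,\qquad \E A_{jk}^\alpha+\E B_j^\alpha<\infty\quad (j,k\in I(i)).
\]
A vertex $j\in I(i)$ is \emph{critical} if $\E A_{jj}^\alpha=1$. For each critical $j$, $\E A_{jj}^\alpha\log^+A_{jj}<\infty$ and the law of $\log A_{jj}$ given $A_{jj}>0$ is non-arithmetic.

\medskip
Condition (T) of \cite{MS}, with the distinctness of the $\alpha_j$ removed, implies K$(i)$ with $\alpha(i)=\min_{j\in I(i)}\alpha_j$. Below $c,C>0$ and $\kappa\in(0,1)$ are constants which may change from line to line.

\subsection{Stationarity and decomposition along paths}
Our induction changes the underlying law, so we work over an arbitrary probability space $(E,\mu)$. Let $\P=\mu^{\N}$ be the law of $\omega=(\omega_1,\omega_2,\dots)$, let $\theta$ be the shift, and let $\mathcal F_n=\sigma(\omega_1,\dots,\omega_n)$. A function $g$ on $E$ is identified with the variable $g(\omega_1)$.

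A \emph{word} of length $k$ is a sequence $w=(a_1,u_1;\dots;a_k,u_k)$ of non-negative functions on $E$ such that no $u_j$ vanishes a.s. Put $a_{k+1}=1$ and $u_{k+1}=0$. Let $M_w$ be the $(k+1)\times(k+1)$ matrix with diagonal $(a_j)$, superdiagonal $(u_j)$ and zeros elsewhere. Set
\[
\Pi_n=M_w(\omega_1)\cdots M_w(\omega_n),\qquad X_j=\lim_{n\to\infty}\Pi_n(j,k+1),\qquad X_w=X_1 .
\]
The limit is increasing, $X_{k+1}=1$, and
\begin{equation}\label{rec}
X_j=a_j\,X_j\circ\theta+D_j,\qquad D_j=u_j\,X_{j+1}\circ\theta\qquad(j\le k).
\end{equation}
For the empty word $X_w=1$. The entry $\Pi_n(i,j)$ is a sum of at most $(n+1)^k$ products of independent factors, at most $k$ of which are off-diagonal. Hence, if $s>0$ and all $u_l$ are in $L^s$,
\begin{equation}\label{contr}
\max_{i\le l\le j}\E a_l^s<1\quad\Longrightarrow\quad \E\,\Pi_n(i,j)^s\le C\kappa^n .
\end{equation}
Since $X_w=\sum_n\Pi_n(1,k)u_k(\omega_{n+1})$, we get $\E X_w^s<\infty$ whenever $\max_{l\le k}\E a_l^s<1$.

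\begin{definition}
The word $w$ has \emph{index} $\alpha=\alpha_w$ if $\max_{j\le k}\E a_j^\alpha=1$, all $u_j$ are in $L^\alpha$, and the following holds at each \emph{critical position}, that is, each $j\le k$ with $\E a_j^\alpha=1$: $\E a_j^\alpha\log^+a_j<\infty$, and $\log a_j$ given $a_j>0$ is non-arithmetic. The \emph{type} of a critical position is the density $q=a_j^\alpha$, up to a.s.\ equality. The \emph{core} of $w$ is its suffix starting at the first critical position, and the type of a core is that of its first position.
\end{definition}

By Jensen's inequality, $\E X_w^s<\infty$ for $s<\alpha_w$. For a type $q$ we write $\P_q=(q\mu)^\N$, $\E_q$ for the corresponding expectation, $L_n=q(\omega_1)\cdots q(\omega_n)$, and $\rho_q=\E q\log q\in(0,\infty)$. Note that
\begin{equation}\label{rho}
\E q^{1-\eps}=1-(\rho_q+o(1))\eps,\qquad\eps\downarrow0 .
\end{equation}

To return to \eqref{sre}, take $\omega_n=(\bfA_{1-n},\bfB_{1-n})$. To a path $i_1\to\dots\to i_k$ attach the word with $a_l=A_{i_li_l}$, $u_l=A_{i_li_{l+1}}$ for $l<k$, and $u_k=B_{i_k}$. Expanding the series $\sum_{n\ge0}\bfA_0\cdots\bfA_{1-n}\bfB_{-n}$ gives
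\begin{equation}\label{paths}
W_i=\sum_{w}X_w ,
\end{equation}
a finite sum over the paths from $i$. Under K$(i)$ every term is finite a.s., so the series defines the stationary causal solution on $I(i)$. The word of a path containing a critical vertex has index $\alpha(i)$. For every other path, $\E X_w^{\alpha(i)}<\infty$.

\section{Main results}

\subsection{Component-wise tail behavior}

\begin{theorem}\label{thm:rv}
Under {\rm K}$(i)$, the function $x^{\alpha}\P(W_i>x)$ is slowly varying and bounded away from $0$ as $x\to\infty$.
\end{theorem}

To identify this function we use one more assumption.

\medskip\noindent
{\bf Condition P$(i)$.} $A_{jj}>0$ a.s.\ for $j\in I(i)$. If $\alpha<1$ and some path from $i$ contains two critical vertices with a.s.\ equal diagonal entries, then in addition
\begin{equation}\label{H}
\begin{gathered}
\E\big[m^{\alpha-1}M\log(1+M/m)\big]<\infty,\ \text{ and the logarithm of the ratio of two}\\
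\text{diagonal entries is non-arithmetic whenever it takes both signs.}
\end{gathered}
\end{equation}
Here only entries with indices in $I(i)$ are considered, $m=\min_jA_{jj}$ and $M=\max_{j,k}A_{jk}$.

\medskip
A \emph{link} of a word is a pair $\lk=(p,p')$ of positions $p<p'$ of the same type $q$, with no position of that type between them. A word of index $\alpha$ is \emph{admissible} if all $a_j>0$ a.s.\ and, in case $\alpha<1$ and the word has a link, \eqref{H} holds for the entries $a_j$, with $m=\min_{j\le k}a_j$ and $M=\max(a_1,\dots,a_k,u_1,\dots,u_{k-1})$. Under K$(i)$ and P$(i)$, each path from $i$ containing a critical vertex gives an admissible word.

Given a link of an admissible word, put $\hat a_j=a_j/a_p$ and $\hat u_j=u_j/a_p$. Its \emph{inner word} is
\[
v=(\hat a_{p+1},\hat u_{p+1};\dots;\hat a_{p'-1},\hat u_{p'-1})\quad\text{over }(E,q\mu).
\]
We distinguish three kinds of links.
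\begin{itemize}
\item The link is \emph{idle} if $\alpha\le1$ and there is a critical position between $p$ and $p'$.
\item It is \emph{light} if it is not idle and $\E_q\hat a_j<1$ for all $p<j<p'$. By H\"older's inequality, this covers all links that are not idle when $\alpha\ge1$.
\item Otherwise it is \emph{heavy}.
\end{itemize}
For a link that is not idle we have $\E_q\hat u_j<\infty$ for $p\le j<p'$, by H\"older's inequality or by \eqref{H}. For a heavy link, $\max_{p<j<p'}\E_q\hat a_j^s$ is smaller than $1$ at $s=\alpha$ and at least $1$ at $s=1$. So it equals $1$ at a unique $\gamma\in(\alpha,1]$.

In the heavy case $v$ is an admissible word of index $\gamma$. Indeed, $\log\hat a_j$ takes both signs at a critical position of $v$, so it is non-arithmetic. Moreover, for $\alpha\le s\le1$,
\[
\E_q\big[(m/a_p)^{s-1}(M/a_p)\log(1+M/m)\big]\le\E\big[m^{\alpha-1}M\log(1+M/m)\big].
\]
Taking $s=1$ gives the moments required for index $\gamma$, and taking $s=\gamma$ gives \eqref{H} for $v$. Thus the following recursion on the length makes sense.

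\begin{definition}\label{def:ell}
Let $w$ be admissible with index $\alpha$.

(i) If $\alpha\ge1$, then $\ell_w(t)=t^\beta$. Here $\beta$ is the maximum of $\sum_{l<r}\beta(p_l,p_{l+1})$ over all sequences $p_1<\dots<p_r$ of critical positions, where $\beta(p,p')=\alpha$ if $a_p=a_{p'}$ a.s.\ and $\beta(p,p')=1$ otherwise.

(ii) If $\alpha<1$, list \emph{all} critical positions $p_1<\dots<p_r$. Then $\ell_w(t)$ is the product over $l<r$ of the factor $t$ if $p_l,p_{l+1}$ have different types, and of the factor $b_\lk(t)^\alpha$ if they form a link $\lk$. Here
\[
b_\lk(t)=\begin{cases}
t&\text{if $\lk$ is light},\\
t\,(\log t)\,\ell_v(\log t)&\text{if $\lk$ is heavy and }\gamma=1,\\
\big(t\,\ell_v(\log t)\big)^{1/\gamma}&\text{if $\lk$ is heavy and }\gamma<1.
\end{cases}
\]
\end{definition}

Let $\log_l$ be the $l$-fold logarithm. By induction, $\ell_w(t)=t^{\beta_1}(\log t)^{\beta_2}(\log_2t)^{\beta_3}\cdots$, with non-negative exponents and at most $\lceil k/2\rceil$ factors. The ratio of two such monomials tends to $0$, $1$ or $\infty$. Let $\ell_i$ be the eventually largest $\ell_w$ among the paths from $i$ that contain a critical vertex.

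\begin{theorem}\label{thm:main}
Under {\rm K}$(i)$ and {\rm P}$(i)$ there is $C_i\in(0,\infty)$ such that
\[
\P(W_i>x)\sim C_i\,x^{-\alpha}\,\ell_i(\log x),\qquad x\to\infty .
\]
In particular, suppose that $\alpha\ge1$, or that no path from $i$ contains two critical vertices with a.s.\ equal diagonal entries. Then $\P(W_i>x)\sim C_ix^{-\alpha}(\log x)^\beta$ with
\[
\beta=\max\sum_{l=1}^{r-1}\begin{cases}\alpha&\text{if }A_{j_lj_l}=A_{j_{l+1}j_{l+1}}\text{ a.s.},\\ 1&\text{otherwise},\end{cases}
\]
the maximum being over all critical vertices $j_1<\dots<j_r$ that lie on a common path from $i$.
\end{theorem}

\subsection{Regular variation}

\begin{theorem}\label{thm:joint}
Assume {\rm K}$(i)$ and {\rm P}$(i)$ for all $i$, and let $c_i(n)=(n\,\ell_i(\log n))^{1/\alpha(i)}$. Then
\[
n\,\P\big((W_1/c_1(n),\dots,W_d/c_d(n))\in\cdot\big)
\]
converges vaguely on $[0,\infty)^d\setminus\{0\}$ to a measure $\nu$. For each $i$, $\nu(z_i>x)$ is a positive multiple of $x^{-\alpha(i)}$.
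\end{theorem}

\subsection{Constants and examples}

\begin{proposition}\label{prop:const}
Assume {\rm K}$(i)$ and {\rm P}$(i)$ with $\alpha=1$. Let $r$ be the largest number of critical vertices on a path from $i$. Put $\rho_j=\E A_{jj}\log A_{jj}$ for critical $j$ and $\rho_j=1-\E A_{jj}$ otherwise. Then $\ell_i(t)=t^{r-1}$ and
\[
C_i=\frac1{(r-1)!}\sum\frac{\E A_{i_1i_2}\cdots\E A_{i_{k-1}i_k}\,\E B_{i_k}}{\rho_{i_1}\cdots\rho_{i_k}},
\]
where the sum is over the paths from $i$ with exactly $r$ critical vertices.
\end{proposition}

In the examples $\bfA$ is bidiagonal, and its superdiagonal and $\bfB$ consist of ones.

\begin{example}
Let the diagonal be $(a,a',a)$, where $a$ and $a'$ are both critical with index $\alpha$, have densities, and are not equal a.s. If $\alpha\ge1$, then $\P(W_1>x)\sim Cx^{-\alpha}(\log x)^{\max(2,\alpha)}$.
\end{example}

\begin{example}
Let the diagonal be $(a,e^{-c},a)$, where $c>0$ and $\log a$ is normal with mean $-1/4$ and variance $1$. Then $\alpha=1/2$ and $\E_q(e^{-c}/a)^s=\exp\big(s(s-\frac12-2c)/2\big)$. Therefore
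\[
\P(W_1>x)\sim Cx^{-1/2}\cdot\begin{cases}(\log x)^{1/(1+4c)},&c<1/4,\\ (\log x\,\log\log x)^{1/2},&c=1/4,\\ (\log x)^{1/2},&c>1/4.\end{cases}
\]
The middle line disproves the pure power form suggested in \cite{DZ}.
\end{example}

\begin{example}
Let $0<\gamma_0<\dots<\gamma_m=1$, $m\ge1$, and let $g_0,\dots,g_m$ be independent non-degenerate lognormal variables with $\E g_l^{\gamma_l}=1$. Put $h_l=g_0\cdots g_l$ and take the diagonal $(h_0,\dots,h_{m-1},h_m,h_{m-1},\dots,h_0)$, so $d=2m+1$. The diagonal of the inner word has the same form with $g_0$ deleted. Hence
\[
\P(W_1>x)\sim Cx^{-\gamma_0}(\log_{m+1}x)^{\gamma_0}\prod_{l=1}^m(\log_lx)^{\gamma_0/\gamma_l},
\]
and all $\lceil d/2\rceil$ iterated logarithms occur.
\end{example}

\section{Proof of Theorem \ref{thm:rv}}

In this section the $a_j$ may vanish with positive probability. We use Deny's theorem \cite{De,LR} in the following form. Suppose $h\ge0$ is locally integrable on $\R$ and $h=h*\lambda$ a.e.\ for a non-arithmetic positive measure $\lambda$. Then $h$ is a.e.\ a non-negative combination of the (at most two) exponentials that solve this equation. In particular, if $\lambda$ is a probability measure and $h$ is bounded and continuous, then $h$ is constant.

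Call a variable $Y\ge0$ \emph{$\alpha$-regular} if $f(x)=x^\alpha\P(Y>x)$ is slowly varying and $\sup_{y\le x}f(y)=O(f(x))$. Potter's bounds \cite[Theorem 1.5.6]{BGT} then give
\begin{equation}\label{potter}
\P(yY>x)\le C(y^\alpha+y^{\alpha/2})\P(Y>x),\qquad y\ge0,\ x\ge x_0 .
\end{equation}
By dominated convergence, $\P(GY>x)\sim\E G^\alpha\,\P(Y>x)$ if $G\ge0$ is independent of $Y$ and $0<\E G^\alpha<\infty$.

Next, let $q$ be a type, let $V\ge q\,V\circ\theta\ge0$, and put $F(t)=e^t\P(V>e^t)$. Let $\tau$ be the first $n$ with $\log L_n\ge h$, and let $O_h=\log L_\tau-h$. Since $V\ge L_\tau V\circ\theta^\tau$ on $\{\tau<\infty\}$, a change of measure gives
\begin{equation}\label{over}
F(t+h)\ge\E_qF(t-O_h),\qquad h\ge0 .
\end{equation}
The overshoots $(O_h)_{h\ge0}$ are tight under $\P_q$, because $0<\rho_q<\infty$. As $F(t-y)\ge e^{-y}F(t)$ for $y\ge0$, it follows that
\begin{equation}\label{almost}
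F(t+h)\ge cF(t),\qquad t\in\R,\ h\ge0 .
\end{equation}

A \emph{delayed version} of a core $w$ of index $\alpha$ is a variable $Y=\sum_{n\ge0}G_n\,X_w\circ\theta^n$, where the $G_n\ge0$ are $\mathcal F_n$-measurable, not all zero a.s., and $\E G_n^\alpha\le C\kappa^n$. By \eqref{contr}, for any word with an index, $X_w$ is a delayed version of its core. Delayed versions remain such after a shift by $\theta$, and also after a shift followed by multiplication by a non-zero $u\in L^\alpha(\mu)$, $u\ge0$.

\begin{lemma}\label{lem:one}
Let $w$ be a core of index $\alpha$, and write $X=X_w$, $a=a_1$, $D=D_1$.

{\rm(a)} $X$ is $\alpha$-regular and $\P(D>x)=o(\P(X>x))$.

{\rm(b)} If $Y$ is a delayed version of $w$, then $\P(Y>x)\sim c\,\P(X>x)$ with $c\in(0,\infty)$. Moreover, $Y=K_m\,X\circ\theta^m+R_m$, where $K_m\ge0$ is $\mathcal F_m$-measurable, $\E K_m^\alpha<\infty$, $R_m\ge0$, and
\begin{equation}\label{rem}
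\lim_{m\to\infty}\limsup_{x\to\infty}\P(R_m>x)/\P(X>x)=0 .
\end{equation}
\end{lemma}

\begin{proof}
First we show that (a) implies (b). Put $K_m=\sum_{n\le m}G_n\,a(\omega_{n+1})\cdots a(\omega_m)$. By \eqref{rec},
\[
R_m=\sum_{n<m}K_n\,D\circ\theta^n+\sum_{n>m}G_n\,X\circ\theta^n .
\]
Since $D\le X$, part (a), \eqref{potter} and dominated convergence show that the first sum has tail $o(\P(X>x))$. The tail of the second is at most
\[
\sum_{n>m}\P(2n^2G_n\,X\circ\theta^n>x)\le C\,\P(X>x)\sum_{n>m}n^{2\alpha}\kappa^{n/2}.
\]
This proves \eqref{rem}. The sequence $\E K_m^\alpha$ is non-decreasing and eventually positive. For $\eta\in(0,1)$, the limit points of $\P(Y>x)/\P(X>x)$ lie between $\E K_m^\alpha$ and $(1-\eta)^{-\alpha}\E K_m^\alpha+\eta^{-\alpha}o_m(1)$. So (b) holds with $c=\lim_m\E K_m^\alpha$.

We prove (a) by induction on the length. Let $f(x)=x^\alpha\P(X>x)$. By \eqref{almost} with $V=X^\alpha$, we have $f(y)\le Cf(x)$ for $y\le x$. In particular, $f$ is bounded away from $0$ at infinity.

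\emph{Step 1: $D$ is negligible.} If $1$ is the only critical position, this is clear because $\E D^\alpha<\infty$. Otherwise $D$ is a delayed version of a shorter core, so it is $\alpha$-regular. Put $\varphi(x)=\E(X\wedge x)^\alpha=\alpha\int_0^xf(y)y^{-1}\dd y$. Then
\begin{equation}\label{flux}
\E\big[(X\wedge x)^\alpha-((X-D)\wedge x)^\alpha\big]=\E_q[\varphi(x)-\varphi(x/a)]\le Cf(x)\,\E_q\log^+a .
\end{equation}
Suppose that $x^\alpha\P(D>x)\ge\eta f(x)$ along a sequence $x\to\infty$, for some $\eta>0$. Fix $K>1$ and $h\in\N$. The events $\{y<D\le2y,\ X\le Ky\}$ with $y=2^{-l}x/K$, $l=1,\dots,h$, are disjoint. On each of them the non-negative integrand on the left of \eqref{flux} is at least $(1-(1-1/K)^\alpha)y^\alpha$. Along our sequence,
\[
y^\alpha\P(y<D\le2y,\ X\le Ky)\ge\big((1-2^{-\alpha})\eta-o(1)-CK^{-\alpha}\big)f(x).
\]
Choosing first $K$ and then $h$ large contradicts \eqref{flux}.

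\emph{Step 2: regular variation.} Let $x_n\to\infty$. The non-increasing functions $r_n(z)=\P(X>zx_n)/\P(X>x_n)$ are bounded by $C(1+z^{-\alpha})$. Along a subsequence they converge to some $r$ at its continuity points. By Step 1, for each $\eta\in(0,1)$,
\[
\E[r_n(z/a);a>0]\le r_n(z)\le\E[r_n((1-\eta)z/a);a>0]+o(1).
\]
Dominated convergence gives $r(z)=\E[r(z/a);a>0]$ for a.e.\ $z$. The equation $\E[a^s;a>0]=1$ has no positive root other than $\alpha$. Deny's theorem and monotonicity therefore give $r(z)=(1-c_0)z^{-\alpha}+c_0$ with $c_0\in[0,1]$.

It remains to exclude $c_0>0$. Put $\lambda=2^{-\alpha}$ and $\vartheta(x)=\P(X>2x)/\P(X>x)$. Every limit $r$ satisfies $r(4)=(1+\lambda)r(2)-\lambda$, so
\[
\vartheta(2x)=1+\lambda-\lambda/\vartheta(x)+o(1).
\]
As $1+\lambda-\sqrt\lambda>\sqrt\lambda$, for large $x$ the inequality $\vartheta(x)\ge\sqrt\lambda$ implies $\vartheta(2x)\ge\sqrt\lambda$. If $c_0>0$ for some limit, then $r(2z)/r(z)\to1$ as $z\to\infty$, so $\vartheta(x)\ge\sqrt\lambda$ for some arbitrarily large $x$. Then $\P(X>2^lx)\ge c2^{-l\alpha/2}$ for all $l$, which contradicts $\E X^{3\alpha/4}<\infty$.
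\end{proof}

\begin{lemma}\label{lem:many}
Let $Y_1,\dots,Y_h$ be delayed versions of cores $w_1,\dots,w_h$ with indices $\alpha_1,\dots,\alpha_h$. Let $x_{i,n}\to\infty$, and let $N_n>0$ be such that all $N_n\P(Y_i>x_{i,n})$ are bounded. On $[0,\infty)^h\setminus\{0\}$ define
\[
\nu_n=N_n\P\big(((Y_i/x_{i,n})^{\alpha_i})_{i\le h}\in\cdot\big).
\]

{\rm(a)} $(\nu_n)$ is vaguely relatively compact, and no mass escapes to infinity. Each limit $\nu$ satisfies $\nu(rS)=\nu(S)/r$ for $r>0$. Hence, along the corresponding subsequence, $\nu_n(F>1)\to\nu(F>1)$ for every continuous $F\ge0$ that is homogeneous of degree one.

{\rm(b)} If $\nu_n$ converges when each $Y_i$ is replaced by $X_{w_i}$, then $\nu_n$ converges.

{\rm(c)} If $Y_i=X_{w_i}$ for all $i$, then $\nu(z_i>0,z_j>0)=0$ whenever $w_i$ and $w_j$ have different types.
\end{lemma}

\begin{proof}
Lemma \ref{lem:one} gives $\limsup_n\nu_n(|z|>r)\le C/r$, where $|z|=\max_iz_i$. This proves the compactness assertions.

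Suppose first that $Y_i=X_{w_i}$, and let $q_i$ be the type of $w_i$. By Lemma \ref{lem:one}(a), deleting the term $D_1$ in \eqref{rec} from each $Y_i$ does not change the limit. By \eqref{potter} and dominated convergence,
\begin{equation}\label{inv}
\int\phi\dd\nu=\E\int\phi(q_1z_1,\dots,q_hz_h)\,\nu(\mathrm dz)
\end{equation}
for continuous $\phi$ with compact support away from $0$, extended by $\phi(0)=0$. Iterating $m$ times and bounding the minimum of two products by their geometric mean, we get
\[
\nu(z_i>r,z_j>r)\le Cr^{-1}\big(\E\sqrt{q_iq_j}\big)^m .
\]
If $q_i\ne q_j$, then $\E\sqrt{q_iq_j}<1$, and (c) follows.

Thus $\nu$ is a sum of measures $\nu^q$ carried by the coordinate subspaces corresponding to the types $q$, and each $\nu^q$ satisfies \eqref{inv}. The function $H(t)=e^t\int\phi(e^{-t}z)\nu^q(\mathrm dz)$ is bounded and continuous, and $H(t)=\E_qH(t-\log q)$. So $H$ is constant, which is the homogeneity in (a).

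For general $Y_i$, take a subsequence along which the measures for the cores converge to some $\nu'$. By Lemma \ref{lem:one}(b) and \eqref{potter}, along this subsequence
\[
\lim_n\int\phi\dd\nu_n=\lim_{m}\E\int\phi(K_{1,m}^{\alpha_1}z_1,\dots,K_{h,m}^{\alpha_h}z_h)\,\nu'(\mathrm dz),
\]
and both limits exist. This proves (a) and (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rv}]
Let $W^*$ be the sum of the terms of \eqref{paths} whose paths contain a critical vertex. Given $x_n\to\infty$, apply Lemma \ref{lem:many}(a) to these terms, with $x_{i,n}=x_n$, $N_n=1/\P(W^*>x_n)$ and $F(z)=(\sum_lz_l^{1/\alpha})^\alpha$. Every limit has $\nu(F>1)=1$, so $\P(W^*>rx_n)/\P(W^*>x_n)\to r^{-\alpha}$. By Lemma \ref{lem:one}, $x^\alpha\P(W^*>x)$ is bounded away from $0$. Since $\E(W_i-W^*)^\alpha<\infty$, we conclude that $\P(W_i>x)\sim\P(W^*>x)$.
\end{proof}

\section{Proofs of the exact asymptotics}

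The remaining results will be deduced from the following statement.

\begin{proposition}\label{prop:key}
Let $\cW$ be a finite family of admissible cores over $(E,\mu)$, possibly with different indices. Put $c_w(n)=(n\ell_w(\log n))^{1/\alpha_w}$. Then $n\P((X_w/c_w(n))_{w\in\cW}\in\cdot)$ converges vaguely, and every marginal of the limit is non-zero. In particular,
\[
\P(X_w>x)\sim C_wx^{-\alpha_w}\ell_w(\log x),\qquad C_w\in(0,\infty).
\]
\end{proposition}

We use induction on the maximal length of the words in $\cW$, for all spaces $(E,\mu)$ at once. The induction hypothesis is applied only to the cores of inner words of heavy links. Words of index $1$ have no heavy links, so we may freely use auxiliary words of index $1$ and any length.

There are four steps. We find the limit of the matrix products under one tilted law. We show that only finitely many successive tilts matter. From this we obtain the asymptotics of moments of order just below the index. Finally, a Tauberian argument returns to the tails.

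\subsection{Products under one change of measure}
Fix a type $q>0$ and finitely many admissible words, taken from $\cW$ or of index $1$. In this subsection all probabilities are computed under $\P_q$. For a word of index $\alpha$ put
\[
\hat a_j=a_jq^{-1/\alpha},\qquad\hat u_j=u_jq^{-1/\alpha},\qquad\hP_n=\Pi_nL_n^{-1/\alpha}.
\]
We have $\E_q\hat a_j^\alpha\le1$ for $j\le k+1$. Hence either $j$ has type $q$ and $\hat a_j=1$, or $\E_q\hat a_j^s<1$ for all $0<s<\alpha$.

For a link $\lk=(p,p')$ of type $q$, with inner word $v$, define
\[
U^{(h)}=\hat u_p\,\hP_{h-1}(p+1,p')\circ\theta,\qquad U=\hat u_p\,X_v\circ\theta,\qquad S(n)=\sum_{t=0}^{n-1}U\circ\theta^t .
\]
A subscript $\lk$ is added when needed. Then $U^{(h)}$ is $\mathcal F_h$-measurable, $U^{(h)}\uparrow U$, and
\[
\hP_n(p,p')=\sum_{t<n}U^{(n-t)}\circ\theta^t\le S(n).
\]
By \eqref{contr}, $\E_q(U-U^{(h)})^s\le C\kappa^h$ for $s<\alpha$, and for $s<\gamma$ if the link is heavy. For such $s$,
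\begin{equation}\label{bdry}
\sup_n\E_q\big(S(n)-\hP_n(p,p')\big)^s<\infty .
\end{equation}

We extend Definition \ref{def:ell} by setting $b_\lk(t)=t$ for all light links and $b_\lk(t)=t^{2/\alpha}$ for idle links. With $b=b_\lk$ there is $\delta\in(0,1]$ such that
\begin{equation}\label{norm}
T\,\E_q\big[(yU/b(T))\wedge1\big]\le Cy^\delta,\qquad0<y\le1,\ T\ge T_0 .
\end{equation}
Indeed, for a light link $0<\E_qU<\infty$, and we take $\delta=1$. For an idle link we take $\delta=3\alpha/4$, and the left side is even $O(T^{-1/2})$. For a heavy link, the induction hypothesis and Lemma \ref{lem:one}(b) give
\[
\P_q(U>x)\sim cx^{-\gamma}\ell_v(\log x).
\]
By Karamata's theorem, $x^{-1}\E_q[U\wedge x]$ is then regularly varying with index $-\gamma$, and at $x=b(T)$ it is asymptotic to a positive multiple of $1/T$. This includes the case $\gamma=1$, where $\ell_v$ is a pure power. By Potter's bounds any $\delta<\gamma$ works. In particular, \emph{if $\alpha<1$ and the link is not idle, we may take $\delta>\alpha$.}

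\begin{lemma}\label{lem:sums}
Let $\lk$ range over all links of type $q$ of our words. The finite-dimensional distributions of $(S_\lk(\lfloor\tau n\rfloor)/b_\lk(n))_\lk$, $\tau\ge0$, converge to those of a L\'evy process $(\xi_\lk(\tau))_\lk$ with non-decreasing components. The component $\xi_\lk$ is not identically zero unless $\lk$ is idle.
\end{lemma}

\begin{proof}
For an idle link the limit is $0$. For a light link it is $\tau\E_qU$, by the ergodic theorem. Consider now either all heavy links with $\gamma<1$ together, or a single heavy link with $\gamma=1$. In the latter case the limit will be deterministic, so this suffices. For $\lambda=(\lambda_\lk)\ge0$, $\lambda\ne0$, put
\[
\zeta_t=\sum_\lk\lambda_\lk\frac{U_\lk\circ\theta^t}{b_\lk(n)},\qquad\chi_t=1-e^{-\zeta_t},\qquad\varphi_n(m)=n\,\E_q\big[1-e^{-\zeta_0-\dots-\zeta_{m-1}}\big].
\]

\emph{Step 1: $\varphi_n(m)$ has a limit $\varphi(m)>0$ for each $m\ge1$.} The variables $U_\lk\circ\theta^t$ are delayed versions of the cores of the inner words. If $\gamma<1$, then $b_\lk$ is the scale of Proposition \ref{prop:key} for such a core. The claim follows from the induction hypothesis and Lemma \ref{lem:many}(b), because small values are controlled by
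\[
\limsup_nn\,\E_q[U/b(n);\,U\le\eta b(n)]\le C\eta^{1-\gamma}.
\]
If $\gamma=1$, then for each $\eta>0$ we have $n\P_q(U>\eta b(n))\to0$ and $n\E_q[(U/b(n))\wedge\eta]\to c_0$, where $c_0>0$ does not depend on $\eta$. Hence $\varphi(m)=m\lambda c_0$.

\emph{Step 2: for $t\ge1$ and large $n$,}
\begin{equation}\label{anti}
n\,\E_q[\chi_0\chi_t]\le C(n^{-1}+\kappa^t).
\end{equation}
It suffices to prove this with $\chi_0$ replaced by $(U/b(n))\wedge1$ for one link. Write
\[
U=U^{(t)}+\sum_{p<j<p'}G_{t,j}\,\widehat X_j\circ\theta^t,\qquad G_{t,j}=\hat u_p\,\hP_{t-1}(p+1,j)\circ\theta ,
\]
where $\widehat X_j$ belongs to the suffix of $v$ starting with $\hat a_j$. The variables $U^{(t)}$ and $G_{t,j}$ are independent of $(\chi_t,\widehat X_j\circ\theta^t)$. By \eqref{norm}, the first term contributes at most $C/n$. With $s=3\gamma/4$, the $j$th summand contributes at most
\[
\E_qG_{t,j}^s\cdot n\Big(\E_q\chi_t+\E_q\big[(\widehat X_j/b(n))^s;\ \widehat X_j>b(n)\big]\Big).
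\]
The first factor is at most $C\kappa^t$, by \eqref{contr}. The displayed decomposition, for one fixed large $t$, shows that $\P_q(\widehat X_j>x)=O(\P_q(U>x))$. So the second factor is bounded, by \eqref{norm} with $\delta\in(s,\gamma)$.

\emph{Step 3: blocks.} Let $r=\lfloor\sqrt n\rfloor$. By stationarity,
\[
\varphi_n(m+1)-\varphi_n(m)=n\,\E_q[\chi_0e^{-\zeta_1-\dots-\zeta_m}].
\]
These increments decrease in $m$. By \eqref{anti}, those with indices between $m$ and $r$ differ by at most $C(r/n+\kappa^m)$. Therefore
\[
\varphi_n(r)/r\to\psi(\lambda):=\lim_m\,(\varphi(m+1)-\varphi(m)).
\]
Keep only the times $t\in m\Z$ and use $1-\prod(1-\chi_t)\ge\sum\chi_t-\sum_{t<t'}\chi_t\chi_{t'}$. This gives $\psi(\lambda)\ge(\varphi(1)-C\kappa^m)/m$, which is positive for large $m$. Also $\psi(\lambda)\to0$ as $\lambda\to0$, by \eqref{norm}.

Split the time axis into blocks of length $r$. In each block replace the sum of the $U_\lk\circ\theta^t$ by the corresponding shift of $\hP_r(p,p')$. The new block sums are i.i.d. By \eqref{bdry} with $s=3\gamma/4$, the normalized error in one block, truncated at $1$, has mean $O(n^{-3/4})=o(r/n)$. Incomplete blocks are negligible by \eqref{norm}. So sums over disjoint intervals are asymptotically independent, and for an interval of length $\tau n$ the Laplace transform tends to $e^{-\tau\psi(\lambda)}$. For $\gamma=1$ we have $\psi(\lambda)=c_0\lambda$, a deterministic limit.
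\end{proof}

\begin{lemma}\label{lem:prod}
Let $i\le j\le k+1$. If $[i,j]$ contains no position of type $q$, then $\E_q\hP_n(i,j)^{\alpha/2}\le C\kappa^n$. Otherwise let $b_{ij}$ be the product of the $b_\lk$ over the links of type $q$ contained in $[i,j]$. The variables $\hP_n(i,j)/b_{ij}(n)$ converge in law, jointly over all our words and all such $i,j$. The limit is positive with positive probability if none of these links is idle.
\end{lemma}

\begin{proof}
The first assertion is \eqref{contr}. Let $p_1<\dots<p_m$ be the positions of type $q$ in $[i,j]$, and put $Y_l(t)=\hP_t(p_1,p_l)/b_{p_1p_l}(n)$. Then $Y_1=1$, and $Y_l$ is adapted and non-decreasing in $t$. We claim that, jointly and in the sense of finite-dimensional distributions, $Y_l(\lfloor\tau n\rfloor)$ converges to $\eta_l(\tau)$, where
\[
\eta_1=1,\qquad\eta_{l+1}(\tau)=\int_{(0,\tau]}\eta_l(t-)\,\xi_{\lk}(\mathrm dt),\qquad\lk=(p_l,p_{l+1}).
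\]
Let $n'=\lfloor\tau n\rfloor$. Decomposing according to the last visit to $p_l$ gives
\[
Y_{l+1}(n')=\sum_{t<n'}Y_l(t)\,U_\lk^{(n'-t)}\circ\theta^t/b_\lk(n).
\]
By induction on $l$, $Y_l(n')$ is tight. So by \eqref{bdry} we may replace $U^{(n'-t)}_\lk$ by $U_\lk$.

Divide $[0,n']$ into $K$ nearly equal intervals, and let $t^*$ be the left end of the interval containing $t$. Put $H_t=(Y_l(t)\wedge R-Y_l(t^*)\wedge R)/R\in[0,1]$. Monotonicity gives $\sum_{t<n'}H_t\le Cn/K$. Since $H_t$ is independent of $U_\lk\circ\theta^t$, \eqref{norm} and Jensen's inequality yield
\[
\E_q\Big[1\wedge\sum_{t<n'}H_t\,U_\lk\circ\theta^t/b_\lk(n)\Big]\le\frac Cn\sum_{t<n'}\E_qH_t^\delta\le CK^{-\delta}.
\]
Choose first $R$ and then $K$ large. We see that $Y_{l+1}(n')$ is approximated in probability by Riemann sums with $K$ terms. These converge in law, jointly with the increments in Lemma \ref{lem:sums}, to the Riemann sums for $\eta_{l+1}(\tau)$. Letting $K\to\infty$ proves the claim. If no link is idle, then $\eta_m(1)>0$ with positive probability, by independence of increments.

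It remains to attach the two ends. Decomposing according to the first visit to $p_1$ and the last visit to $p_m$, we get
\[
\hP_n(i,j)=\sum_{h+h'\le n}G_h\cdot\hP_{n-h-h'}(p_1,p_m)\circ\theta^h\cdot G'_{h'} .
\]
Here $G_h$ depends on the first $h$ of the coordinates $\omega_1,\dots,\omega_n$, and $G'_{h'}$ on the last $h'$. By \eqref{contr}, their moments of order $\alpha/2$ decay exponentially. The middle factor is at most $\hP_n(p_1,p_m)$, so the terms with $\max(h,h')>H$ are negligible as $H\to\infty$.

For $h,h'\le H$ the middle factor lies between $\hP_{n-2H}(p_1,p_m)\circ\theta^H$ and $\hP_n(p_1,p_m)$. After normalization these two ordered variables have the same limit law, so their difference tends to $0$ in probability. The smaller one is independent of the first and last $H$ coordinates. Letting $n\to\infty$ and then $H\to\infty$, we obtain joint convergence to a product of three independent factors, distributed as $\sum_hG_h$, $\eta_m(1)$ and $\sum_{h'}G'_{h'}$. The outer two are not a.s.\ zero.
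\end{proof}

\subsection{Domination by likelihood ratios}
Let $\eps\downarrow0$ and $T=1/\eps$. For an admissible word put
\[
Z_w=\frac{X_w^{\alpha_w(1-\eps)}}{T\ell_w(T)} .
\]
A \emph{scenario} is a sequence $\sigma=(q_1,\dots,q_r)$ of types occurring in $\cW$, with $q_l\neq q_{l+1}$. For $\bn\in\N^r$, let $L_{\sigma,\bn}$ be the product of $q_1$ over the first $n_1$ coordinates, of $q_2$ over the next $n_2$ coordinates, and so on. Let $\P_{\sigma,\bn}$ be the law with density $L_{\sigma,\bn}$, and let $|\bn|=\sum n_l$. Put
\[
\Lambda_\sigma=\eps^r\sum_{\bn\in\N^r}L_{\sigma,\bn}^{1-\eps},\qquad\Lambda_\emptyset=1 .
\]
By \eqref{rho}, $\E\Lambda_\sigma$ is bounded. For a family $G=(G_\eps)$ of non-negative variables define
\[
\cN(G)=\inf_\Lambda\ \limsup_{\eps\downarrow0}\E(G-\Lambda)_+ ,
\]
where $\Lambda$ ranges over finite combinations of the $\Lambda_\sigma$ with non-negative coefficients independent of $\eps$. This functional is monotone, subadditive and positively homogeneous. It is finite exactly when $\limsup\E G<\infty$, and $\cN(G)\le\limsup\E G$.

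Let $\mathcal R_qG=\sum_{n\ge0}L_n^{1-\eps}\,G\circ\theta^n$. Let $g=(g_\eps)$ be non-negative functions on $E$ that have an integrable majorant and converge to $g_0$. If $\cN(G)<\infty$, then
\begin{equation}\label{rules}
\cN(g\,G\circ\theta)\le\E g_0\cdot\cN(G),\qquad\cN(\eps\mathcal R_qG)\le\cN(G)/\rho_q .
\end{equation}
The analogous bounds for expectations follow from independence and \eqref{rho}. So it suffices to check that the left sides vanish for $G=\Lambda_\sigma$.

For the first, note that $q_1^{1-\eps}\Lambda_\sigma\circ\theta\le\Lambda_\sigma$, and split $g$ at the level $K(q_1\wedge1)$ with $K$ large. For $\sigma=\emptyset$, split at $K$. For the second, $\eps\mathcal R_q\Lambda_\sigma=\eps\Lambda_\sigma+\Lambda_{(q,\sigma)}$ unless $\sigma$ begins with $q$. If it does, then $\eps\mathcal R_q\Lambda_\sigma=\eps^r\sum_\bn\eps n_1L_{\sigma,\bn}^{1-\eps}$. The terms with $\eps n_1\le K$ sum to at most $K\Lambda_\sigma$. The other terms have small total expectation for large $K$, by \eqref{rho}.

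\begin{lemma}\label{lem:dom}
$\cN(Z_w)=0$ for every $w\in\cW$.
\end{lemma}

\begin{proof}
Write $\alpha=\alpha_w$ and $s=\alpha(1-\eps)$. Let $w_j$ be the suffix starting at $j$. Put $m_j=T\ell_{w_j}(T)$ if there is a critical position $\ge j$, and $m_j=1$ otherwise. Put $Z_j=X_j^s/m_j$, which is integrable for each $\eps$. We show that $\cN(Z_j)=0$ by downward induction on $j$, starting from $Z_{k+1}=1$. To simplify notation we number the current position as $1$, and assume that $\cN(Z_l)=0$ for $l\ge2$.

\emph{Case 1: the position is not critical.} Then $m_1=m_2$ and
\[
Z_1\le(1+\eta)a_1^s\,Z_1\circ\theta+C_\eta u_1^s\,Z_2\circ\theta .
\]
Choose $\eta>0$ with $(1+\eta)\E a_1^\alpha<1$. Taking expectations shows that $\E Z_1$ is bounded. Then \eqref{rules} gives $\cN(Z_1)=0$.

In the other cases position $1$ has some type $q$. Put $\Delta_j=X_j^s-(a_jX_j\circ\theta)^s$. Telescoping gives $X_1^s=\mathcal R_q\Delta_1$, since $\E[L_n^{1-\eps}X_1^s\circ\theta^n]\to0$.

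\emph{Case 2: $\alpha=1$; or $\alpha<1$ and the next critical position is absent or has another type.} Then $m_1=Tm_2$ and $\Delta_1\le D_1^s$. Hence $Z_1\le\eps\mathcal R_q(u_1^s\,Z_2\circ\theta)$, and \eqref{rules} applies.

\emph{Case 3: $\alpha<1$ and the next critical position $j$ has type $q$.} Let $b$ be the scale of the link $(1,j)$, so that $m_1=b(T)^\alpha m_j$. With $x_n=L_n^{1/\alpha}D_j\circ\theta^n$ we have
\[
X_1=\sum_{n\ge0}\hP_n(1,j)\,x_n,\qquad\sum_{l\ge n}x_l=L_n^{1/\alpha}X_j\circ\theta^n .
\]
For $K\ge1$ put $y_n=b(T)^{-1}\hP_n(1,j)\1\{\hP_n(1,j)>Kb(T)\}$. This sequence is non-decreasing, so $\sum_{l>n}y_lx_l\ge y_n\sum_{l>n}x_l$. By concavity of $x\mapsto x^s$,
\[
\Big(\sum_{l\ge n}y_lx_l\Big)^s-\Big(\sum_{l>n}y_lx_l\Big)^s\le y_n^s\Big[\Big(\sum_{l\ge n}x_l\Big)^s-\Big(\sum_{l>n}x_l\Big)^s\Big]=y_n^sL_n^{1-\eps}\Delta_j\circ\theta^n .
\]
Summing over $n$ and using $y_n^s\le y_n^\alpha$, we get
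\begin{equation}\label{case3}
Z_1\le KZ_j+m_j^{-1}\sum_{n\ge0}y_n^\alpha L_n^{1-\eps}\,\Delta_j\circ\theta^n .
\end{equation}
Here $\E\Delta_j=(1-\E q^{1-\eps})\E X_j^s\le C\eps m_j$. By \eqref{norm}, $\P_q(S(n)>xb(T))\le C\eps nx^{-\delta}$ for $x\ge1$, with $\delta>\alpha$. Fix $\delta'\in(\alpha,\delta)$. Then $\E_qy_n^{\delta'}\le C\eps nK^{\delta'-\delta}$, and H\"older's inequality with \eqref{rho} gives
\[
\E[y_n^\alpha L_n^{1-\eps}]=\E_q[y_n^\alpha L_n^{-\eps}]\le C(\eps nK^{\delta'-\delta})^{\alpha/\delta'}e^{-c\eps n}.
\]
So the last term of \eqref{case3} has expectation at most $CK^{-(\delta-\delta')\alpha/\delta'}$. Let $K\to\infty$.

\emph{Case 4: $\alpha>1$.} We may assume $s>1$. Write $m_l=T^{\pi_l}$. By Definition \ref{def:ell}, $\pi_1\ge\pi_l+1$ for $l\ge2$, and $\pi_1\ge\pi_l+\alpha$ if moreover $l$ has type $q$. Put
\[
H_l=T^{1-\pi_1}X_1^{s-1}X_l\quad(2\le l\le k+1),\qquad H_{k+2}=0,\qquad Z_*=\sum_{l=2}^{k+1}Z_l .
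\]
Below $g$ denotes a constant multiple of $1+\sum_l(a_l^\alpha+u_l^\alpha)$. Since $\Delta_1\le C\big((a_1X_1\circ\theta)^{s-1}D_1+D_1^s\big)$,
\begin{equation}\label{c4a}
Z_1\le\eps\mathcal R_q\big(g\,(H_2+Z_*)\circ\theta\big).
\end{equation}
If $l$ has type $q$, then $\pi_1-\pi_l\ge s$, and Young's inequality gives, for every $\eta>0$,
\begin{equation}\label{c4b}
H_l\le Z_1^{1-1/s}Z_l^{1/s}\le\eta Z_1+C_\eta Z_l .
\end{equation}
For every other $l$, including $k+1$, H\"older's inequality is strict and gives $\E a_1^{\alpha-1}a_l<1$. Choose $\eta_0>0$ with $(1+\eta_0)\E a_1^{\alpha-1}a_l<1$. Insert \eqref{rec} for $X_1$ and $X_l$, and use
\[
(x+y)^{s-1}\le(1+\eta_0)x^{s-1}+Cy^{s-1},\qquad X_2^{s-1}X_l\le X_2^s+X_l^s .
\]
This yields
\begin{equation}\label{c4c}
H_l\le(1+\eta_0)a_1^{s-1}a_l\,H_l\circ\theta+g\,(H_{l+1}+Z_*)\circ\theta .
\end{equation}
Each $H_l$ is integrable. Downward induction on $l$ in \eqref{c4b} and \eqref{c4c} gives $\E H_2\le\eta\E Z_1+C_\eta$ for every $\eta>0$ and small $\eps$. By \eqref{c4a}, $\E Z_1$ is bounded, and hence so are all $\E H_l$. Now repeat the argument with $\cN$ in place of $\E$, using \eqref{rules} and $\cN(Z_*)=0$. We get $\cN(H_2)\le\eta\,\cN(Z_1)$ for every $\eta>0$. So $\cN(H_2)=0$, and \eqref{c4a} gives $\cN(Z_1)=0$.
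\end{proof}

\subsection{Moments below the index}

\begin{lemma}\label{lem:mellin}
For any constants $y_w>0$, the limit $\lim_{\eps\downarrow0}\E\max_{w\in\cW}y_wZ_w$ exists and lies in $(0,\infty)$.
\end{lemma}

\begin{proof}
Identify a non-empty scenario $\sigma$ with the admissible word $(q_1,q_1;\dots;q_r,q_r)$ of index $1$. Then
\[
X_\sigma=\sum_{\bn\in\N^r}L_{\sigma,\bn},\qquad Z_\sigma=\eps^rX_\sigma^{1-\eps}\le\Lambda_\sigma .
\]
Enlarge $\cW$ to $\cW'$ by adding finitely many such words.

\emph{Step 1: convergence under a scenario.} Fix $\sigma$ and let $\eps\bn\to\tau\in(0,\infty)^r$. We claim that under $\P_{\sigma,\bn}$, jointly for $w\in\cW'$,
\begin{equation}\label{xi}
\frac{T^{r-1}X_w^{\alpha_w}}{\ell_w(T)L_{\sigma,\bn}}\ \Longrightarrow\ \Xi_w<\infty,
\end{equation}
where the law of $(\Xi_w)$ depends only on $\sigma$ and $\tau$. Indeed, with $\alpha=\alpha_w$,
\begin{equation}\label{expand}
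X_wL_{\sigma,\bn}^{-1/\alpha}=\sum_{1=j_0\le j_1\le\dots\le j_r\le k+1}\ \prod_{l=1}^r\hP^{(l)}(j_{l-1},j_l)\cdot X_{j_r}\circ\theta^{|\bn|}.
\end{equation}
The matrix $\hP^{(l)}$ is distributed as $\hP_{n_l}$ under $\P_{q_l}$, the last factor has its law under $\P$, and the $r+1$ factors are independent. By Lemma \ref{lem:prod}, a term is exponentially small in probability unless each interval $[j_{l-1},j_l]$ contains a position of type $q_l$.

In a remaining term, list the positions of type $q_l$ in $[j_{l-1},j_l]$ for $l=1,\dots,r$. They form an increasing sequence of critical positions with $r-1$ changes of type, in which neighbors of equal type form links. Call $T^{r-1}\prod_\lk b_\lk(T)^\alpha$, the product being over these links, the \emph{weight} of the sequence. By Lemma \ref{lem:prod} and regular variation of the $b_\lk$, the terms divided by $\prod_\lk b_\lk(T)$ converge jointly in law. So \eqref{xi} follows once we know that weight$/\ell_w(T)$ has a finite limit.

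Both functions are monomials, so it suffices to show that the weight is $O(\ell_w(T))$. For $\alpha>1$ this is Definition \ref{def:ell}. For $\alpha\le1$, the sequence of all critical positions has weight $\ell_w(T)$, and inserting the missing critical positions into a sequence does not decrease its weight. Indeed, between neighbors of different types at least one change of type remains. An idle link, which has weight $T^2$, is replaced by a sequence with at least two changes of type.

For each $w$ there is a scenario for which $\Xi_w$ is not a.s.\ zero. Take the sequence of all critical positions if $\alpha\le1$, and a maximizing sequence if $\alpha>1$. Let $q_1,\dots,q_r$ be the types of its successive runs of equal type, and let $j_l$ be the last position of the $l$th run. The interval $[j_{l-1},j_l]$ contains no further position of type $q_l$; for $\alpha>1$ this is by maximality. The corresponding term of \eqref{expand} has weight $\ell_w(T)$ and no idle link, so its limit is positive with positive probability.

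\emph{Step 2: integration.} Since $T^\eps\to1$, \eqref{xi} gives $Z_w/(\eps^rL_{\sigma,\bn}^{1-\eps})\Rightarrow\Xi_w$ jointly. If $\sigma\in\cW'$, then $\Xi_\sigma\ge1$, because $X_\sigma\ge L_{\sigma,\bn}$. By the law of large numbers and tightness of $X_\sigma/L_{\sigma,\bn}$, both $L_{\sigma,\bn}^{-\eps}$ and $X_\sigma^{-\eps}$ tend in probability to $e^{-\rho\cdot\tau}$, where $\rho\cdot\tau=\sum_l\rho_{q_l}\tau_l$. Moreover, by \eqref{rho},
\[
\E_{\sigma,\bn}X_\sigma^{-2\eps}\le\E_{\sigma,\bn}L_{\sigma,\bn}^{-2\eps}\le e^{-c\eps|\bn|}.
\]
This provides uniform integrability for each $\tau$, and an integrable majorant when a sum $\eps^r\sum_\bn$ is written as an integral over $\tau$, with $\bn=\lceil\tau/\eps\rceil$. In particular,
\[
\E(\Lambda_\sigma-Z_\sigma)=\eps^r\sum_\bn\E_{\sigma,\bn}\big[L_{\sigma,\bn}^{-\eps}-X_\sigma^{-\eps}\big]\to0 .
\]

Put $F=\max_{w\in\cW}y_wZ_w$ and fix $\eta>0$. By Lemma \ref{lem:dom} and the last display, there are $K$ and a finite set $\Sigma$ of non-empty scenarios such that
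\[
\limsup_{\eps\downarrow0}\E(F-K\Lambda)_+\le\eta,\qquad\text{where }\Lambda=1+\sum_{\sigma\in\Sigma}Z_\sigma .
\]
We may include in $\Sigma$ the scenario found at the end of Step 1 for one $w\in\cW$. Take $\cW'=\cW\cup\Sigma$. Since $Z_\sigma=\eps^rX_\sigma^{-\eps}\sum_\bn L_{\sigma,\bn}$, where $r=r(\sigma)$,
\[
\E[F\wedge K\Lambda]=\E\Big[\frac F\Lambda\wedge K\Big]+\sum_{\sigma\in\Sigma}\eps^r\sum_\bn\E_{\sigma,\bn}\Big[X_\sigma^{-\eps}\Big(\frac F\Lambda\wedge K\Big)\Big].
\]
The first term tends to $0$, because $F\to0$ $\P$-a.s. Under $\P_{\sigma,\bn}$ we have $\eps^rL_{\sigma,\bn}^{1-\eps}\to\infty$ in probability, so the constant $1$ in $\Lambda$ is negligible. Hence the second term tends to
\[
\sum_{\sigma\in\Sigma}\int_{(0,\infty)^r}e^{-\rho\cdot\tau}\,\E\Big[\frac{\max_{w\in\cW}y_w\Xi_w}{\sum_{\sigma'\in\Sigma}\Xi_{\sigma'}}\wedge K\Big]\dd\tau\in(0,\infty).
\]
So the lower and upper limits of $\E F$ are positive and finite, and they differ by at most $\eta$.
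\end{proof}

\subsection{From moments to tails}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Suppose first that all cores in $\cW$ have the same type $q$. Fix $y_w>0$ and put
\[
V_T=\max_{w\in\cW}\frac{y_wX_w^{\alpha_w}}{\ell_w(T)},\qquad F_T(t)=e^t\P(V_T>e^t).
\]
We show that $F_T(T)$ has a finite limit as $T\to\infty$.

Let $T\to\infty$ and $t\ge T/2$. Apply Lemma \ref{lem:many}(a) along sequences, with levels $(e^t\ell_w(T)/y_w)^{1/\alpha_w}$ and $N=1/\P(V_T>e^t)$. It gives $F_T(t-h)/F_T(t)\to1$, uniformly in $t\ge T/2$ and in $h$ from compact sets. Since $V_T\ge q\,V_T\circ\theta$, \eqref{over} and tightness of the overshoots yield
\begin{equation}\label{mono}
F_T(t')\ge(1-o(1))F_T(t),\qquad\text{uniformly in }t'\ge t\ge T/2 .
\end{equation}

Let $\beta_w$ be the index of regular variation of $\ell_w$. For $\lambda>0$ and $\eps=\lambda/T$,
\[
\int_0^\infty e^{-\lambda\tau}F_T(\tau T)\dd\tau=\frac{\E V_T^{1-\eps}}{T(1-\eps)}+O(1/T)=(1+o(1))\,\E\max_wy_w\lambda^{-1-\beta_w}Z_w+o(1).
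\]
By Lemma \ref{lem:mellin}, this has a finite limit for every $\lambda>0$. By the continuity theorem for Laplace transforms \cite[XIII.1, Theorem 2a]{F}, $\int_0^\tau F_T(yT)\dd y$ converges to a non-decreasing function $\Phi(\tau)$ at its continuity points. Let $\tau>1$ be a point where $\Phi$ is differentiable. Using \eqref{mono} to compare $F_T(\tau T)$ with its averages to the left and right of $\tau$, we get $F_T(\tau T)\to\Phi'(\tau)$.

With $\beta=\max_w\beta_w$ we have $V_{\tau T}\le V_T\le(\tau^\beta+o(1))V_{\tau T}$. Together with the local constancy of $F_{\tau T}$ established above, this gives
\[
\limsup_{T\to\infty}F_T(T)\le\Phi'(\tau)\le\tau^\beta\liminf_{T\to\infty}F_T(T).
\]
Such $\tau$ exist arbitrarily close to $1$, so $\lim_TF_T(T)$ exists and is finite. If $\cW$ consists of one word, the limiting Laplace transform is $c\lambda^{-1-\beta_w}$ with $c>0$. Then $\Phi'>0$, and the limit is positive.

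Now let $\cW$ be arbitrary, and take $T=\log n$. By the one-word case, Lemma \ref{lem:many} applies with $N_n=n$ and levels $c_w(n)$, and all marginals have non-zero limits. By part (c) of that lemma, for any limit $\nu$ the number $\nu(\max_wy_wz_w>1)$ is the sum over the types of the limits just found. These numbers determine $\nu$, so the whole sequence converges.

Finally, $\P(X_w^{\alpha_w}>x\ell_w(\log x))\sim c/x$. Regular variation of the tail of $X_w$ and of $\ell_w$ gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:joint}]
A word and its core have the same function $\ell_w$. By Proposition \ref{prop:key} and Lemma \ref{lem:many}(b), the variables $X_w/c_w(n)$ converge jointly in the sense of Proposition \ref{prop:key}. Here $w$ ranges over the paths containing a critical vertex, from one vertex $i$ or from all of them. In \eqref{paths} each ratio $c_w(n)/c_i(n)$ tends to $0$ or $1$, and at least one tends to $1$. The paths without critical vertices have a finite moment of order $\alpha(i)$ and do not contribute. Taking sums, and using Lemma \ref{lem:many}(a), gives Theorem \ref{thm:joint} and
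\[
n\,\P(W_i>xc_i(n))\to c\,x^{-\alpha(i)},\qquad c\in(0,\infty).
\]
This is equivalent to the asymptotics in Theorem \ref{thm:main}. The formula for $\beta$ restates Definition \ref{def:ell}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:const}]
Write $W_i=\sum_{w,\bn}x_{w,\bn}$, where $x_{w,\bn}$ is the product along the path $w$ with $n_j\ge0$ factors $a_j$. Let $p_{w,\bn}=c\prod_j(1+n_j)^{-2}$, normalized to have sum $1$. H\"older's inequality and subadditivity give
\[
\sum x_{w,\bn}^{1-\eps}\,p_{w,\bn}^{\,\eps}\le W_i^{1-\eps}\le\sum x_{w,\bn}^{1-\eps}.
\]
For each $w$ the expectations factorize over the positions. The sums $\sum_n(\E A_{jj}^{1-\eps})^n$ and $\sum_n(\E A_{jj}^{1-\eps})^n(1+n)^{-2\eps}$ are both asymptotic to $1/(\rho_j\eps)$ for critical $j$, and both tend to $1/\rho_j$ otherwise. So $\eps^r\E W_i^{1-\eps}$ tends to the sum over paths in the statement. On the other hand, Theorem \ref{thm:main} gives $\eps^r\E W_i^{1-\eps}\to(r-1)!\,C_i$.
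\end{proof}

\section{Application to GARCH$(1,1)$ processes}\label{sec:garch}

Consider the $d$-dimensional constant conditional correlation model with triangular coefficients, whose bivariate version was studied in \cite{DMS}:
\[
X_{j,t}=\sigma_{j,t}Z_{j,t},\qquad\sigma_{j,t}^2=\mathsf c_j+\sum_{k\ge j}\big(\mathsf a_{jk}X_{k,t-1}^2+\mathsf b_{jk}\sigma_{k,t-1}^2\big).
\]
Here $\mathsf c_j,\mathsf a_{jj}>0$ and $\mathsf a_{jk},\mathsf b_{jk}\ge0$. The vectors $\bfZ_t$ are i.i.d.\ with a Lebesgue density and $\E Z_j^2=1$. The squared volatilities solve \eqref{sre} with $A_{jk,t}=\mathsf a_{jk}Z_{k,t-1}^2+\mathsf b_{jk}$ and $B_j=\mathsf c_j$.

\begin{corollary}
Suppose that $\E A_{jj}^{\alpha_j}=1$ and $\E A_{jj}^{\alpha_j}\log^+A_{jj}<\infty$ with $\alpha_j>0$ for all $j$. Let $\alpha=\min_{j\in I(i)}\alpha_j$, and let $r$ be the largest number of vertices with $\alpha_j=\alpha$ on a path from $i$. Then
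\[
\P(\sigma_{i,0}^2>x)\sim C_ix^{-\alpha}(\log x)^{r-1},\qquad\P(|X_{i,0}|>x)\sim2^{r-1}C_i\,\E|Z_i|^{2\alpha}\,x^{-2\alpha}(\log x)^{r-1}.
\]
In the integrated case $\mathsf a_{jj}+\mathsf b_{jj}=1$ for all $j$, with all $\mathsf a_{j,j+1}+\mathsf b_{j,j+1}>0$, we have $\alpha=1$, $r=d-i+1$ and
\[
C_i=\frac{\mathsf c_d\prod_{j=i}^{d-1}(\mathsf a_{j,j+1}+\mathsf b_{j,j+1})}{(d-i)!\,\prod_{j=i}^d\E A_{jj}\log A_{jj}} .
\]
\end{corollary}

\begin{proof}
Since $\bfZ$ has a density, the diagonal entries are a.s.\ positive, their logarithms are non-arithmetic, and no two of them are equal a.s. Also $\E|Z_k|^{2\alpha}<\infty$ for $k\in I(i)$. So K$(i)$ and P$(i)$ hold, and Theorem \ref{thm:main} gives the first relation. The second follows from \eqref{potter} and independence of $\sigma_{i,0}$ and $Z_{i,0}$. In the integrated case the only path with $r$ critical vertices is $i\to i+1\to\dots\to d$, and Proposition \ref{prop:const} gives the constant.
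\end{proof}

\end{document}
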